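\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Biharmonic Riemannian submersions]{Biharmonic Riemannian submersions
from spaces of constant curvature with fibers of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{58E20, 53C43} \keywords{Biharmonic maps, Riemannian
submersions, hyperbolic space, isoparametric hypersurfaces, Hopf fibrations.}

\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize Wang and Ou \cite{WO} proved that a biharmonic Riemannian
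submersion from a $3$-manifold of constant curvature to a surface is harmonic,
and Maeta and Shito \cite{MS1} extended this to one-dimensional fibers over any
base of dimension at least two. We classify all biharmonic Riemannian submersions
from manifolds of constant negative curvature, with no assumption on the
dimensions or on completeness: the base must be one-dimensional, and there are
exactly four types. In positive curvature we classify those with one-dimensional
base, and we show that the theorem of Wang and Ou fails for larger fibers. In
particular, an open dense subset of $S^7$ admits a proper biharmonic Riemannian
submersion to a round $2$-sphere.}
\end{quote}

\section{Introduction and the main results}

Throughout, manifolds are connected and all objects are smooth. We write
$M^m(c)$ for a manifold of constant sectional curvature $c$, \emph{not
necessarily complete}, and $H^m$, $S^m$ for the simply connected space forms of
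curvature $-1$, $1$. A Riemannian submersion $\pi:M^m\to N^n$ need not be onto,
and its fibers have dimension $k=m-n\geq1$.

A map $\varphi:(M,g)\to(N,h)$ with tension field
$\tau(\varphi)=\tr\nabla d\varphi$ is {\em biharmonic} if it is critical for
$\frac12\int|\tau(\varphi)|^2$ under compactly supported variations. By
\cite{Ji}, this amounts to the equation
\begin{equation}\label{bit}
\tau_2(\varphi):=\Delta^\varphi\tau(\varphi)
-\tr R^N(d\varphi,\tau(\varphi))d\varphi=0,
\end{equation}
where $\Delta^\varphi=\tr(\nabla^\varphi)^2$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Harmonic maps, those with
$\tau(\varphi)=0$, are solutions. The other solutions are called {\bf proper
biharmonic}.

Chen's conjecture \cite{Ch} predicts that no isometric immersion into a Euclidean
space is proper biharmonic. The study of biharmonic Riemannian submersions began
with Oniciuc \cite{On}, and the basic result on the problem dual to Chen's is the
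following. It is due to Wang and Ou \cite{WO} for $n=2$ and to Maeta and Shito
\cite{MS1} in general.\\

{\bf Theorem.} For $n\geq2$, every biharmonic Riemannian submersion
$M^{n+1}(c)\to N^n$ is harmonic.\\

One is thus led to the following question.\\

{\bf Question.} For which $c$ is every biharmonic Riemannian submersion
$M^m(c)\to N^n$ with $n\geq 2$ harmonic, whatever the dimension of the fibers?\\

For $c=0$ the statement fails, as Ghandour and Ou \cite{GO} showed with the map
$(a,s)\mapsto(|a|,s)$ on $(\R^3\setminus\{0\})\times\R$. Very recently Maeta
\cite{Ma} proved that it holds when $M$ is complete and $c\geq0$. The proper
examples recorded in \cite{Ma} all have $n=1$. They are the distance from a point
in a $3$-dimensional space form (Caddeo \cite{Ca}) and a Busemann function on
$H^2$ (Usula \cite{Us}). As far as we know, the Question was open for $c>0$, and
for $c<0$ it was open even when $M$ is complete.

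We answer it here: the statement holds if and only if $c<0$. For $c\ne0$ we also
settle the case $n=1$. In that case $\pi$ lifts to a function $t$ with
$|\grad t|=1$ on the universal cover $\widetilde M$. We say that $\pi$ is {\bf
modelled on} a function $f$, defined on an open subset of $H^m$ or $S^m$, if
$t=\pm f\circ D+{\rm const}$ for a local isometry $D$ of $\widetilde M$ into that
subset. After scaling to $c=\pm1$, the results read as follows.\\

{\bf Theorem \ref{hyp}.} {\em Let $\pi:M^m(-1)\to N^n$ be a Riemannian
submersion.

$(1)$ If $n\geq2$, then $\pi$ is not biharmonic.

$(2)$ If $n=1$, then $\pi$ is biharmonic if and only if it is modelled on one of
the following functions, none of which is harmonic:
\begin{itemize}
\item[(a)] a Busemann function on $H^m$;
\item[(b)] the signed distance from a totally geodesic $H^2$ in $H^3$;
\item[(c)] the distance from a point in $H^3$;
\item[(d)] the distance from a totally geodesic $H^2$ in $H^5$.
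\end{itemize}}
\medskip

{\bf Theorem \ref{sph}.} {\em $(1)$ A Riemannian submersion $M^m(1)\to N^1$ is
biharmonic if and only if it is modelled on the distance from a focal submanifold
of an isoparametric hypersurface of $S^m$ whose principal curvatures all have
multiplicity two. Such submersions are proper biharmonic, and they exist exactly
for $m=3,5,7,9,13$.

$(2)$ There is a proper biharmonic Riemannian submersion from a connected open
dense subset of
\begin{itemize}
\item $S^{4p+3}$ to $\C P^p$, for $p=1,2,3,5$;
\item $S^{8p+7}$ to $\mathbb{H}P^p$, for $p=1,2,3,4,5,7,11$;
\item $S^{31}$ to $S^8(\frac12)$.
\end{itemize}}
\medskip

Here the targets carry the metrics induced by the Hopf fibrations, and distance
functions are taken on the open set where they are smooth. Combining Theorem
\ref{hyp} with \cite{Ma} finishes the classification for complete manifolds.\\

{\bf Corollary \ref{com}.} {\em A Riemannian submersion from a complete $M^m(c)$
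is proper biharmonic if and only if $c<0$, the base is one-dimensional and, after
scaling, the submersion is of type {\rm(a)} or {\rm(b)}.}\\

For incomplete $M$ we do not obtain a classification when $c=0$, or when $c>0$
and $n\geq2$. The first map in Theorem \ref{sph}(2) is easy to write down.\\

{\bf Example.} {\em Regard $S^7$ as the unit sphere of $\R^3\times\R^3\times\C$.
On the set where $a\neq0$ and $b\neq0$, the map
\[
\pi(a,b,w)=\big[\,|a|+i|b|:w\,\big]\in\C P^1=S^2(\tfrac12)
\]
is a proper biharmonic Riemannian submersion to a surface.}

\section{The bitension field of a Riemannian submersion}

This section expresses the bitension field through its action on functions on the
base. The formula takes the place of the integrability data of \cite{WO, MS1}.
Other expressions for the bitension field can be found in \cite{On, AO}. We then
give two examples which prepare the proofs. Our sign convention is
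$\Delta=\dv\grad$.

\begin{theorem}\label{formula}
Let $\pi:(M,g)\to(N,h)$ be a Riemannian submersion, $\tau=\tau(\pi)$,
$\tau_2=\tau_2(\pi)$, and let $\{e_i\}$ be a local orthonormal frame on $M$. For
every function $f$ on $N$,
\begin{align}
df(\tau)={}&\Delta^M(f\circ\pi)-(\Delta^Nf)\circ\pi,\label{F1}\\
df(\tau_2)={}&\Delta^M\big(df(\tau)\big)
-2\sum_i\Hess f(\nabla^\pi_{e_i}\tau,d\pi(e_i))\label{F2}\\
&-\Hess f(\tau,\tau)-d(\Delta^Nf)(\tau).\notag
\end{align}
\end{theorem}
\begin{proof}
Since $\sum_i b(d\pi(e_i),d\pi(e_i))=\tr_hb$ for every bilinear form $b$ on $N$,
the chain rule gives (\ref{F1}), and (\ref{bit}) becomes
$\tau_2=\Delta^\pi\tau+\Ric^N(\tau)$. For $Z=\grad f$, the chain rule and the
Ricci identity give
\[
\Delta^\pi(Z\circ\pi)=\big(\grad\Delta^Nf+\Ric^N(Z)\big)\circ\pi+\nabla^N_\tau Z.
\]
Inserting this in
\[
\Delta^Mh(\tau,Z)=h(\Delta^\pi\tau,Z)
+2\sum_ih(\nabla^\pi_{e_i}\tau,\nabla^N_{d\pi(e_i)}Z)
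+h(\tau,\Delta^\pi(Z\circ\pi))
\]
we obtain (\ref{F2}).
\end{proof}

\begin{corollary}\label{tak}
Let $\pi:M\to N$ be a Riemannian submersion, and let $\iota$ be an isometric
immersion of $N$ into a Euclidean space with $|\iota|$ constant and
$\Delta^N\iota=-\lambda\iota$, $\lambda\in\R$. If
$\Delta^M(\Delta^M+2\lambda)(\iota\circ\pi)=0$, then $\pi$ is biharmonic.
\end{corollary}
\begin{proof}
Apply Theorem \ref{formula} to the components of $\iota$. By (\ref{F1}),
$d\iota(\tau)=(\Delta^M+\lambda)(\iota\circ\pi)$. Since $\Hess\iota$ takes values
normal to $N$, (\ref{F2}) shows that $d\iota(\tau_2)$ is the tangential part of
$(\Delta^M+\lambda)^2(\iota\circ\pi)=\lambda^2\,\iota\circ\pi$. This vector is
normal because $|\iota|$ is constant.
\end{proof}

\begin{example}\label{adj}
Let $\mathfrak g$ be the Lie algebra of a compact connected non-abelian Lie group,
with an invariant inner product. Let $\mathfrak t$ be a maximal abelian
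subalgebra and $\mathfrak t_+\subset\mathfrak t$ an open Weyl chamber. The map
$\rho:\mathfrak g_{\rm reg}\to\mathfrak t_+$, which sends a regular element to its
unique conjugate in $\mathfrak t_+$, is a proper biharmonic Riemannian submersion
between flat manifolds.
\end{example}

Indeed, $\mathfrak g_{\rm reg}$ is connected, open and dense, and $\rho$ is a
Riemannian submersion because the adjoint orbits meet $\mathfrak t_+$
orthogonally. Let $V$ be the product of the $r$ positive roots, viewed as real
linear forms on $\mathfrak t$, so that $\dim\mathfrak g=\dim\mathfrak t+2r$.
Harish-Chandra's formula for the radial part of the Laplacian (see
\cite[Ch.~II, \S3]{He}) states that
\begin{equation}\label{HC}
\Delta^{\mathfrak g}(f\circ\rho)=\big(V^{-1}\Delta^{\mathfrak t}(Vf)\big)\circ\rho,
\qquad f\in C^\infty(\mathfrak t_+).
\end{equation}
Taking $f=1$ shows that $V$ is harmonic. For a linear orthonormal coordinate
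$x_j$ we get $\Delta^{\mathfrak t}(Vx_j)=2\partial_jV$, which is again harmonic.
Hence $\Delta\rho=2(V^{-1}\grad V)\circ\rho\neq0$ and $\Delta^2\rho=0$. The case
$\mathfrak g=\mathfrak u(2)$ is the example of \cite{GO}.

\begin{example}\label{horo}
For $n\geq2$ the projection $H^m\to H^n$ given by
\[
\big(\R\times\R^{n-1}\times\R^k,\,dt^2+e^{2t}(|du|^2+|dv|^2)\big)\to
\big(\R\times\R^{n-1},\,dt^2+e^{2t}|du|^2\big)
\]
is not biharmonic (compare \cite{MS2}).
\end{example}

Here $\tau=k\,\partial_t$ and $\Hess t=h-dt^2$, so (\ref{F2}) gives
$dt(\tau_2)=-2k(n-1)$. We will see that every Riemannian submersion from
$M^m(-1)$, continued along suitable horizontal geodesics, has $dt(\tau_2)$ tending
to a limit which is at most this number.

\section{Proofs of the main results}

We continue the biharmonic equation along geodesics beyond the given manifold and
examine it at infinity and at the focal points. Reading principal curvatures from
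the poles of the mean curvature of parallel hypersurfaces is a classical device
in the theory of isoparametric hypersurfaces \cite{Mu, CR}. The biharmonic
equation at the ideal boundary was studied by Usula \cite{Us} for maps between
conformally compact manifolds. Here no behavior at infinity is assumed.

Let $c=\pm1$, and put $\epsilon=1$ if $c=-1$ and $\epsilon=\sqrt{-1}$ if $c=1$. A
{\bf distance function} is a locally defined function $t$ with $|\grad t|=1$.
Given one on $M^m(c)$, let $Y$ be a small connected open piece of $\{t=0\}$, with
induced metric $g_0$, and let $W$ be $\Hess t$ viewed as an endomorphism of $TY$.
The flow of $\grad t$ gives coordinates $(t,y)$, $y\in Y$, in which the Jacobi
equation yields
\begin{equation}\label{met}
g=dt^2+g_0(P\,\cdot,P\,\cdot),\qquad
P=\cosh(\epsilon t)\,I+\epsilon^{-1}\sinh(\epsilon t)\,W.
\end{equation}
Thus $H:=\Delta t=\partial_t\log\det P$ and
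\begin{equation}\label{lap}
\Delta u=\partial_t^2u+H\partial_tu
+\frac1{\det P}\dv_0\big(\det P\cdot P^{-2}\grad_0u\big).
\end{equation}

We shall use the following {\bf continuation principle}. Consider a function
obtained from the entries of $P$ and from functions on $Y$ by sums, products,
differentiations in $t$ and $y$, and divisions by such functions which do not
vanish at $t=0$. For each fixed $y$ it is a rational function of $e^{\epsilon t}$.
So if it vanishes for small real $t$, it vanishes identically as a meromorphic
function of $t\in\C$.

We put $x=e^{-2\epsilon t}$. For $c=-1$, the symbol $O(x^j)$ denotes $x^j$ times a
function or tensor that is smooth on $[0,x_0)\times Y$ for some $x_0>0$. This
class is preserved by $\partial_t=-2x\partial_x$ and by derivatives along $Y$.

\begin{lemma}\label{inf}
Let $c=-1$ and suppose that $E=\ker(W+I)$ has constant dimension $\nu$. Then $E$
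is integrable and, after shrinking $Y$, (\ref{met}) is a Riemannian metric for all
large $t$. If $u=u_0+xu_1(y)+O(x^2)$ with $u_0$ constant, then
\begin{equation}\label{A1}
\Delta u=\Delta^Eu_1+O(x),
\end{equation}
where $\Delta^E$ is the Laplacian of the leaves of $E$ in $(Y,g_0)$, taken to be
zero if $\nu=0$. Moreover,
\begin{equation}\label{A2}
\Delta t=m-1-2\nu+O(x),\qquad \Delta^2t=-4\nu(m-1-\nu)+O(x).
\end{equation}
\end{lemma}
\begin{proof}
Let $\nabla$ be the connection of $g_0$, and put $B=W+I$, $q=m-1-\nu$. On
$E^\perp$ the tensor $B$ has an inverse $T$ and a determinant $b\neq0$. We have
$P=e^{-t}I$ on $E$ and $P=\frac12e^tB\big(I+x(2T-I)\big)$ on $E^\perp$. So $P$ is
invertible for large $t$, and
\begin{gather}
P^{-2}=x^{-1}\Pi_E+O(x),\qquad \det P=2^{-q}e^{(q-\nu)t}\,b\,(1+O(x)),\notag\\
H=q-\nu+x(2q-4\tr T)+O(x^2),\label{Hexp}
\end{gather}
where $\Pi_E$ is the orthogonal projection onto $E$. By (\ref{lap}),
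\begin{equation}\label{A3}
\Delta u=b^{-1}\dv_0(b\,\Pi_E\grad_0u_1)+O(x).
\end{equation}

We now use the splitting tensor of $E$, as in the standard theory of nullity
distributions \cite{DT}. By the Codazzi equation, $g_0((\nabla_XB)v,w)$ is
symmetric in its three arguments. For sections $v,w$ of $E$ it equals
$-g_0(B\nabla_Xv,w)=0$. Hence $B\nabla_vw=-(\nabla_vB)w=0$, so $E$ is integrable
with totally geodesic leaves. For $v\in E$ define $C_v:E^\perp\to E^\perp$ by
$C_vX=-(\nabla_Xv)^{E^\perp}$. The Codazzi equation gives $\nabla_vB=BC_v$ on
$E^\perp$. Therefore
\[
v(\log|b|)=\tr C_v,\qquad \dv_0v=\dv^Ev-\tr C_v,
\]
where $\dv^E$ is the divergence in the leaves. So (\ref{A3}) is (\ref{A1}).

Take a unit speed geodesic in a leaf, and extend its velocity to a local unit
section $v$ of $E$ with $\nabla_vv=0$. Write $C=C_v$ and denote $\nabla_v$ by a
prime. The endomorphism $\nabla v$ preserves $E$ and satisfies
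$(\nabla v)'+(\nabla v)^2+R^Y(\cdot,v)v=0$. For $X\in E^\perp$ the Gauss equation
gives $R^Y(X,v)v=-X-WX=-BX$. Hence, on $E^\perp$,
\[
C'=C^2-B,\qquad T'=-TB'T=-CT,\qquad T''=-C'T+C^2T=I.
\]
Thus $\tr T$ has second derivative $q$ along every such geodesic, and
$\Delta^E\tr T=\nu q$. Now (\ref{A2}) follows from (\ref{Hexp}) and (\ref{A1}).
\end{proof}

\begin{lemma}\label{choice}
Let $\pi:M^m(-1)\to N^n$, $n\geq2$, be a Riemannian submersion. There are a
distance function $t$ on an open subset of $N$ and a nonempty open piece $Y$ of
the zero set of the distance function $t\circ\pi$ such that, on $Y$, the space
$\ker(W+I)$ is vertical and of constant dimension.
\end{lemma}
\begin{proof}
For a unit horizontal vector $X$, let $W_X$ be the symmetric endomorphism of
$X^\perp$ given by the form $h(\nabla d\pi(\cdot,\cdot),d\pi X)$. Let $E(X)$ be
the space of vertical vectors $v$ with $W_Xv=-v$. Choose a point $y_0\in M$ and
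a unit horizontal $X$ at $y_0$ for which $\nu=\dim E(X)$ is as small as possible.

For $s\in\R$, let $t$ be the signed distance from a hypersurface of $N$ through
$\pi(y_0)$, chosen so that at this point $\grad t=d\pi X$ and $\Hess t=sh$ on
$(d\pi X)^\perp$. The chain rule
\begin{equation}\label{chain}
\Hess(t\circ\pi)=dt(\nabla d\pi)+\Hess t(d\pi,d\pi)
\end{equation}
gives $W+I=W_X+I+s\Pi$ at $y_0$, where $\Pi$ is the horizontal projection.

This operator annihilates $E(X)$, and its determinant on the orthogonal complement
of $E(X)$ is a polynomial in $s$. The polynomial does not vanish at $s=i$. Indeed,
if $(W_X+I+i\Pi)z=0$, the imaginary part of the Hermitian product with $z$ gives
$\Pi z=0$, and then $z\in E(X)\otimes\C$. So we can choose a real $s$ with
$\ker(W+I)=E(X)$ at $y_0$.

At nearby points $\ker(W+I)$ has dimension at most $\nu$. By (\ref{chain}) it
contains $E(\grad(t\circ\pi))$, which has dimension at least $\nu$. The two spaces
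therefore coincide.
\end{proof}

For the last lemma, suppose that the distinct eigenvalues
$\lambda_1,\dots,\lambda_r$ of $W$ have constant multiplicities $m_i$ on $Y$, with
eigenspaces $E_i$. If $c=-1$, suppose also that they omit the values $\pm1$. Then
$\lambda_i=-\epsilon\coth(\epsilon s_i)$ for smooth functions $s_i$. We take $s_i$
real, except when $c=-1$ and $|\lambda_i|<1$, where we take
${\rm Im}\,s_i=\pi/2$. The eigenvalues of $P$ and the function $H$ are
\[
a_i(t)=\frac{\sinh\epsilon(s_i-t)}{\sinh\epsilon s_i},\qquad
H=\sum_im_i\,\epsilon\coth\epsilon(t-s_i).
\]
The numbers $z_i=e^{2\epsilon s_i}$ are distinct and nonzero. Put
$p_j=\sum_im_iz_i^j$.

\begin{lemma}\label{poles}
In this situation, assume that $\Delta^2t=0$ and let $k=m-1$. Then:
\begin{itemize}
\item[(i)] $k$ is even, and $p_j=0$ for $0<|j|<k/2$;
\item[(ii)] $ds_i$ vanishes on $E_i$;
\item[(iii)] if $m_i\neq2$, then
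$1+\sum_{j\neq i}a_j(s_i)^{-2}\,\big|ds_i|_{E_j}\big|^2=0$.
\end{itemize}
In particular, $m_i=2$ whenever $s_i$ is real.
\end{lemma}
\begin{proof}
By continuation, $\Delta H=0$ for complex $t$.

(i) Near $x=0$ we have $H=\epsilon(k+2\sum_{j\geq1}p_jx^j)$. The last term of
(\ref{lap}) is $x$ times an operator along $Y$ which annihilates constants and has
coefficients holomorphic at $x=0$. So if $p_1,\dots,p_{j-1}$ vanish on $Y$, the
coefficient of $x^j$ in $\Delta H$ is $4\epsilon^3j(2j-k)p_j$. By induction,
$p_j=0$ for $0<j<k/2$. If $k$ were odd, then $p_j$ would vanish for all $j\geq 1$,
which the Vandermonde determinant of the $z_i$ excludes. Replacing $t$ by $-t$
replaces $z_i$ by $z_i^{-1}$ and gives the claim for $j<0$.

(ii) For $m_i\geq2$ this is a well-known consequence of the Codazzi equation. In
an orthonormal frame of eigenvectors, each $e\in E_j$ contributes to the last term
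of (\ref{lap}) the operator
\begin{equation}\label{piece}
a_j^{-2}\Big(e\,e+\big(\dv_0e+e\log(a_j^{-2}\det P)\big)e\Big).
\end{equation}
Put $u=t-s_i$. Near $u=0$ the function $H-m_i/u$ is regular, while $a_i/u$ and
the $a_j$ with $j\neq i$ are regular and nonzero. If $m_i=1$ and $e$ spans $E_i$,
then (\ref{piece}) applied to $H$ is
$a_i^{-2}\big(3e(s_i)^2u^{-3}+O(u^{-2})\big)$. All other terms of $\Delta H$ are
$O(u^{-3})$. The coefficient of $u^{-5}$ gives $e(s_i)=0$.

(iii) By (ii), the vectors of $E_i$ annihilate $u$, so they contribute only
$O(u^{-2})$ to $\Delta H$. The coefficient of $u^{-3}$ in
$\partial_t^2H+H\partial_tH$ is $m_i(2-m_i)$. Each $e\in E_j$ with $j\neq i$ adds
$m_i(2-m_i)a_j(s_i)^{-2}e(s_i)^2$ to it. This proves (iii). If $s_i$ is real, so
are the $a_j(s_i)$, and the equation in (iii) cannot hold.
\end{proof}

These lemmas lead to the classification in negative curvature.

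\begin{theorem}\label{hyp}
Let $\pi:M^m(-1)\to N^n$ be a Riemannian submersion.

$(1)$ If $n\geq2$, then $\pi$ is not biharmonic.

$(2)$ If $n=1$, then $\pi$ is biharmonic if and only if it is modelled on one of
the following functions, none of which is harmonic:
\begin{itemize}
\item[(a)] a Busemann function on $H^m$;
\item[(b)] the signed distance from a totally geodesic $H^2$ in $H^3$;
\item[(c)] the distance from a point in $H^3$;
\item[(d)] the distance from a totally geodesic $H^2$ in $H^5$.
\end{itemize}
\end{theorem}
\begin{proof}
$(1)$ Suppose that $\pi$ is biharmonic. Take $t$ and $Y$ from Lemma \ref{choice},
and write $t$ also for $t\circ\pi$. Since $E=\ker(W+I)$ is vertical, its dimension
satisfies $0\leq\nu\leq k$.

Choose coordinates $\theta^1,\dots,\theta^{n-1}$ on $\{t=0\}\subset N$ and extend
them to be constant along $\grad t$. Their pullbacks to $Y$, again denoted by
$\theta^a$, are part of a coordinate system on $Y$. The gradient of $t\circ\pi$ is
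the horizontal lift of $\grad t$, so for small $t$
\begin{gather}
\pi(t,y)=(t,\theta(y)),\qquad h=dt^2+h_{ab}\,d\theta^ad\theta^b,\label{ext}\\
h^{ab}=g_0(P^{-2}\grad_0\theta^a,\grad_0\theta^b).\label{hab}
\end{gather}

By continuation, the right side of (\ref{hab}) depends only on $(t,\theta(y))$ for
all $t$ at which it is defined. For $t>t_0$, with $t_0$ large, $P$ is invertible,
and so this matrix is positive definite. Hence (\ref{met}), (\ref{ext}) and
(\ref{hab}) define a Riemannian submersion
\[
(t_0,\infty)\times Y\longrightarrow(t_0,\infty)\times\theta(Y).
\]
The coordinate components of its bitension field are given by the same
expressions as for small $t$, and the continuation principle applies to them. So
this submersion is biharmonic as well. We compute the limit of (\ref{F2}), with
$f=t$, as $t\to\infty$.

Since $E$ is vertical, $\grad_0\theta^a$ lies in $E^\perp$. Therefore
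\[
\grad^M\theta^a=P^{-2}\grad_0\theta^a=O(x),\qquad h^{ab}=xQ^{ab},
\]
where $Q^{ab}=4g_0(T\grad_0\theta^a,T\grad_0\theta^b)+O(x)$ is positive definite
up to $x=0$. The form $U=\Hess^Nt$ has $U(\partial_t,\cdot)=0$ and
$U_{ab}=\frac12\partial_th_{ab}$, so
\begin{gather*}
U_{ab}=O(x^{-1}),\qquad U^a_b=\delta^a_b+O(x),\qquad U^{ab}=O(x),\\
\Delta^Nt=n-1+O(x).
\end{gather*}
Both $\Delta^M\theta^a$ and $\Delta^N\theta^a$ are $O(x)$. Writing
$\tau=\eta\,\partial_t+\tau^a\partial_a$, we find from (\ref{F1}) and (\ref{A2})
\[
\eta=\Delta^Mt-(\Delta^Nt)\circ\pi=k-2\nu+O(x),\qquad \tau^a=O(x).
\]

It follows that the last two terms of (\ref{F2}), namely $U(\tau,\tau)$ and
$d(\Delta^Nt)(\tau)$, are $O(x)$. The function $(\Delta^Nt)\circ\pi$ is constant
along the leaves of $E$, so its Laplacian is $O(x)$ by (\ref{A1}). By (\ref{A2}),
the first term of (\ref{F2}) is then
\[
\Delta^M\eta=-4\nu(m-1-\nu)+O(x).
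\]
For the remaining term, the Leibniz rule gives
\begin{align*}
\sum_iU(\nabla^\pi_{e_i}\tau,d\pi(e_i))
&=\eta|U|^2+U_{ab}\,d\tau^a(\grad^M\theta^b)
+\tfrac12\tau^aU^{bc}\partial_ah_{bc}\\
&=(k-2\nu)(n-1)+O(x).
\end{align*}
Adding up and using $m-1=(n-1)+k$, we arrive at
\[
\lim_{t\to\infty}dt(\tau_2)=-2k(n-1)-4\nu(k-\nu).
\]
This is negative because $n\geq2$, $k\geq1$ and $0\leq\nu\leq k$, which
contradicts $\tau_2=0$.\\

$(2)$ Here $\pi$ is biharmonic exactly when its lift $t$ satisfies $\Delta^2t=0$.
If $H$ depends on $t$ only, then
\begin{equation}\label{ode}
\Delta^2t=\big(H'+\tfrac12H^2\big)'.
\end{equation}
For (a)--(d), $H$ is respectively $\pm(m-1)$, $2\tanh t$, $2\coth t$ and
$4\coth2t$. In each case $H\not\equiv0$ and $H'+\frac12H^2$ is constant, so these
functions are proper biharmonic.

Conversely, let $\Delta^2t=0$, where we may assume that $t$ takes the value $0$.
Choose $Y$ so that the multiplicities are constant and each $\lambda_i$ either is
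identically $1$ or $-1$, or omits both values. By Lemma \ref{inf} for $t$ and for
$-t$, each of $-1$ and $1$ has multiplicity $0$ or $k$. If one of them has
multiplicity $k$, then $Y$ is part of a horosphere, which gives (a) near $Y$.
Otherwise Lemma \ref{poles} applies. The $z_i$ are real, so $p_2>0$, and (i)
leaves only $k=2$ and $k=4$.\\

Case I: $k=4$. Since $p_1=p_{-1}=0$, the quartic $\prod_i(z-z_i)^{m_i}$ is even.
It thus has a positive root $z_1$. Then $s_1$ is real and $m_1=2$, so the roots
are $z_1$ and $z_2=-z_1$, both double. Hence $ds_1=ds_2$, and this form is zero by
(ii). So $W$ has the constant eigenvalues $-\coth s_1$ and $-\tanh s_1$, each of
multiplicity two. By Cartan's classification of hypersurfaces of $H^m$ with
constant principal curvatures (see \cite[Ch.~3]{CR}), $Y$ is part of a tube about
a totally geodesic $H^2\subset H^5$. This gives (d) near $Y$.\\

Case II: $k=2$. If $Y$ is umbilic, it is part of a plane, an equidistant surface
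or a sphere, which gives (b) or (c) near $Y$. Suppose instead that $m_1=m_2=1$.
By Lemma \ref{poles}, neither $s_1$ nor $s_2$ is real. Put
$\sigma_j={\rm Re}\,s_j$ and $\delta=\sigma_1-\sigma_2\neq0$, and let $e_j$ be a
unit vector in $E_j$. Then $\lambda_j=-\tanh\sigma_j$ and
$a_j=\cosh(t-\sigma_j)/\cosh\sigma_j$, so (ii) and (iii) read
\[
e_1(\sigma_1)=e_2(\sigma_2)=0,\quad
e_2(\sigma_1)^2=\frac{\sinh^2\delta}{\cosh^2\sigma_2},\quad
e_1(\sigma_2)^2=\frac{\sinh^2\delta}{\cosh^2\sigma_1}.
\]
Thus $\sigma_1,\sigma_2$ are local coordinates on $Y$, and
\[
g_0=\alpha^2d\sigma_1^2+\beta^2d\sigma_2^2,\qquad
\alpha=\frac{\cosh\sigma_2}{\sinh\delta},\quad
\beta=\frac{\cosh\sigma_1}{\sinh\delta}.
\]
Since $\partial_2\alpha=\beta/\sinh\delta$ and
$\partial_1\beta=-\alpha/\sinh\delta$, the curvature of $g_0$ is
\[
K=-\frac1{\alpha\beta}\Big(\partial_1\frac{\partial_1\beta}{\alpha}
+\partial_2\frac{\partial_2\alpha}{\beta}\Big)
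=-\frac{2\cosh\delta}{\cosh\sigma_1\cosh\sigma_2}.
\]
The Gauss equation gives instead
$K=-1+\lambda_1\lambda_2=-\cosh\delta/(\cosh\sigma_1\cosh\sigma_2)$, a
contradiction.\\

We have shown that, up to a sign and an additive constant, $t=f\circ D$ on an open
subset of $\widetilde M$, where $D:\widetilde M\to H^m$ is a developing map and
$f$ is on the list. The function $t$ is real analytic, being biharmonic. In cases
(a) and (b), $f$ is analytic on $H^m$, so $t=f\circ D$ everywhere. In cases (c)
and (d), $\sinh^2f$ is analytic on $H^m$, so $\sinh^2t=\sinh^2(f\circ D)$
everywhere. The zero set of $t$ is empty or a hypersurface, whereas that of $f$
has codimension three. Hence $t>0$ and $t=f\circ D$ on $\widetilde M$.
\end{proof}

\begin{theorem}\label{sph}
$(1)$ A Riemannian submersion $M^m(1)\to N^1$ is biharmonic if and only if it is
modelled on the distance from a focal submanifold of an isoparametric hypersurface
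of $S^m$ whose principal curvatures all have multiplicity two. Such submersions
are proper biharmonic, and they exist exactly for $m=3,5,7,9,13$.

$(2)$ There is a proper biharmonic Riemannian submersion from a connected open
dense subset of
\begin{itemize}
\item $S^{4p+3}$ to $\C P^p$, for $p=1,2,3,5$;
\item $S^{8p+7}$ to $\mathbb{H}P^p$, for $p=1,2,3,4,5,7,11$;
\item $S^{31}$ to $S^8(\frac12)$.
\end{itemize}
\end{theorem}
\begin{proof}
$(1)$ Let $\Delta^2t=0$ and choose $Y$ with constant multiplicities. All $s_i$ are
real, so Lemma \ref{poles} gives $m_i=2$, $k=2r$ and $\sum_iz_i^j=0$ for $0<j<r$.
By Newton's identities, $z_1^r=\dots=z_r^r$. Hence all the $ds_i$ are equal, and
by (ii) they vanish. So $Y$ is isoparametric with all multiplicities two.

We use the following results of M\"unzner \cite{Mu} (see also
\cite[Ch.~3]{CR}). The number $r$ is $1$, $2$, $3$, $4$ or $6$. The hypersurface
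$Y$ lies in a level set of the distance $f:S^m\to[0,\pi/r]$ from a focal
submanifold, and $\cos rf$ is the restriction of a polynomial. The focal
submanifolds $f^{-1}(0)$ and $f^{-1}(\pi/r)$ have codimension $m_i+1=3$. Between
them, $\Hess f$ has the eigenvalues $\cot(f+j\pi/r)$, $0\leq j<r$, on the level
sets.

As in the last step of the previous proof, after normalizing $t$ we get
$\cos rt=\cos(rf\circ D)$ on $\widetilde M$ by analyticity. So $t$ cannot reach
$0$ or $\pi/r$, and $t=f\circ D$.

Conversely, such an $f$ has $H=2r\cot rf$. Thus $H'+\frac12H^2=-2r^2$, and $f$ is
proper biharmonic by (\ref{ode}). Finally $m=2r+1$, and the five values of $r$ are
realized by the regular adjoint orbits in the unit spheres of $\mathfrak u(2)$,
$\mathfrak{so}(4)$, $\mathfrak{su}(3)$, $\mathfrak{so}(5)$ and $\mathfrak g_2$.\\

$(2)$ Let $N$ be one of the listed targets and $\sigma:S^{l-1}\to N$ its Hopf
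fibration. Let $L\subset\R^l$ be the linear span of one fiber, of dimension $d=2$,
$4$ or $8$. Choose a compact semisimple Lie algebra $\mathfrak s$ of rank at most
$d$ with $r=l/2$ positive roots, as in the following table.
\[
\begin{array}{l|l|l}
N& r&\text{type of }\mathfrak s\\ \hline
\C P^{r-1}&2,3,4,6&2A_1,\ A_2,\ B_2,\ G_2\\
\mathbb{H}P^{r/2-1}&4,6,8,10,12,16,24&4A_1,\ A_3,\ 2B_2,\ A_4,\ D_4,\ B_4,\ F_4\\
S^8(\frac12)&8&8A_1
\end{array}
\]
Add a center to $\mathfrak s$ to obtain a Lie algebra $\mathfrak g$ of rank $l$.
Then $\dim\mathfrak g=l+2r=2l$. In the notation of Example \ref{adj}, identify
$\mathfrak t$ isometrically with $\R^l$ so that
$\mathfrak t\cap\mathfrak s\subset L$. Then $V(\xi)$ depends only on the
orthogonal projection $\xi_L$ of $\xi$ to $L$.

Let $S=S^{2l-1}$ be the unit sphere of $\mathfrak g$. The map $\rho$ is positively
homogeneous of degree one and preserves the norm, and the radial direction is
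horizontal. So it restricts to a Riemannian submersion from
$M=S\cap\mathfrak g_{\rm reg}$ into $S^{l-1}$. We claim that the Riemannian
submersion $\pi=\sigma\circ\rho:M\to N$ is proper biharmonic.

Let $q$ be a harmonic quadratic form on $\R^l$ which is constant on the fibers of
$\sigma$. Its restriction to $L$ is a multiple of $|\xi|^2$. Since $V$ is harmonic
and depends only on $\xi_L$,
\begin{align*}
\Delta^{\mathfrak t}(Vq)&=2\langle\grad V,\grad q\rangle,\\
(\Delta^{\mathfrak t})^2(Vq)&=4\langle\Hess V,\Hess q\rangle
={\rm const}\cdot\Delta^{\mathfrak t}V=0.
\end{align*}
By (\ref{HC}), $F=q\circ\rho$ satisfies $(\Delta^{\mathfrak g})^2F=0$. On
functions homogeneous of degree $j$ we have
$\Delta^{\mathfrak g}=\Delta^S+j(j+2l-2)$ along $S$. As $F$ has degree two and
$\Delta^{\mathfrak g}F$ has degree zero,
\begin{equation}\label{bal}
\Delta^S(\Delta^S+4l)F=0\quad\text{on }M.
\end{equation}
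Also, $q|_{S^{l-1}}=f\circ\sigma$ for a function $f$ on $N$. Since $\sigma$ has
totally geodesic fibers, (\ref{F1}) gives $\Delta^Nf=-2lf$.

Now let $\iota$ be the standard isometric embedding of $N$. For the projective
spaces it is $[z]\mapsto\frac1{\sqrt2}\big(zz^*-\frac1{p+1}I\big)$, $|z|=1$, and
for $S^8(\frac12)$ it is the inclusion in $\R^9$. It has constant length, and the
components of $\iota\circ\sigma$ are restrictions of harmonic quadratic forms. So
$\Delta^N\iota=-2l\iota$, and by (\ref{bal}) Corollary \ref{tak} applies with
$\lambda=2l$. Hence $\pi$ is biharmonic.

To see that $\pi$ is not harmonic, take $q=|\xi_L|^2-\frac dl|\xi|^2$. This form
is harmonic. It is constant on the fibers of $\sigma$, because on $S^{l-1}$ the
function $|\xi_L|$ is the cosine of the distance to the fiber $L\cap S^{l-1}$. By
(\ref{F1}), (\ref{HC}) and Euler's identity, at a point of $M$ with image $\xi$
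under $\rho$ we have
\[
df(\tau)=\Delta^{\mathfrak g}F-2lF
=4r\Big(1-\frac dl\Big)-2l\,q(\xi)=2l\big(1-|\xi_L|^2\big).
\]
This does not vanish identically, which proves the claim. The choice
$\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\R^2$ gives the Example
of the Introduction.
\end{proof}

\begin{corollary}\label{com}
A Riemannian submersion from a complete $M^m(c)$ is proper biharmonic if and only
if $c<0$, the base is one-dimensional and, after scaling, the submersion is of
type {\rm(a)} or {\rm(b)}.
\end{corollary}
\begin{proof}
Pass to the universal cover. By \cite[Proposition 1.3 and Theorem 1.4]{Ma}, every
Riemannian submersion defined on a whole round sphere is harmonic, and so is every
biharmonic Riemannian submersion defined on a whole Euclidean space. This excludes
$c\geq0$. For $c=-1$ we apply Theorem \ref{hyp}. By completeness the developing
map is an isometry onto $H^m$, and only the functions (a) and (b) are smooth on
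all of $H^m$.
\end{proof}

\end{document}
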